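# Tricritical Scaling Limits and Moderate Deviations on Expander Graphs of Bounded Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costeniuc, Ellis, and Otto found 13 scaling limits and 13 moderate deviation principles (MDPs) for the total spin near the tricritical point of the Blume–Emery–Griffiths model on the complete graph. We prove these limit theorems on every sequence of regular graphs with spectral gap at least $\delta$ and degree at least a constant $d_0(\delta)$. The degree may stay bounded, and no randomness, symmetry, or girth condition is imposed. The graph enters only through its critical curve, its tricritical point, and three scale factors. In the tricritical window we obtain the rate of convergence $n^{-1/3}$, where $n^{-1/6}$ was known for the complete graph. For diverging degree, we show that the limits in the unshifted mean-field window persist exactly when the degree is much larger than $n^{1/3}$. We also correct one subcase of the original theorems.

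*Mathematics Subject Classification.* Primary 60F05, 60F10; Secondary 82B20, 82B27.

## 1. Introduction

Our aim is to show that the limit theorems near the tricritical point of the mean-field Blume–Emery–Griffiths (BEG) model are universal over a large class of sparse graphs.

The model, also called the Blume–Capel model, has $n$ spins in $\{-1,0,1\}$, an inverse temperature $\beta$, and an interaction strength $K$. Put
$$K(\beta)=\frac{e^\beta+2}{4\beta},\qquad \beta_c=\log 4,\qquad K_c=K(\beta_c).$$
On the complete graph there is a second-order transition at $K=K(\beta)$ for $\beta<\beta_c$, and a first-order transition for $\beta>\beta_c$. The two meet at the tricritical point $(\beta_c,K_c)$ [EOT]. Costeniuc, Ellis, and Otto [CEO, Thms. 7.1, 8.3] let $(\beta_n,K_n)$ approach this point at polynomial rates. They obtained 13 scaling limits and 13 MDPs for the total spin $S_n$, each governed by an even polynomial of degree at most 6.

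We prove the following for regular graphs with spectral gap at least $\delta$ and degree $d\ge d_0(\delta)$.

1. Each such graph has its own critical curve and tricritical point (Theorem 5.1).
2. Near that point the 13 scaling limits and 13 MDPs hold, with the same exponents and the same polynomials as on the complete graph (Theorem 6.2). One subcase needs an extra condition, without which it is false even on the complete graph.
3. In the tricritical window the Kolmogorov distance to the limit is $O(n^{-1/3})$ (Theorem 6.2).
4. The tricritical point is displaced from $(\beta_c,K_c)$ by an amount that we compute to leading order (Theorem 7.1). The displacement changes the limit law when $d\asymp n^{1/3}$ and makes it Gaussian when $1\ll d\ll n^{1/3}$ (Theorem 7.2).

Besides [CEO], three papers are closest to this one. Eichelsbacher and Martschink [EM] proved rates of convergence on the complete graph by Stein's method. In the tricritical window their bound has order $n^{-1/6}$, for a comparison law with $n$-dependent coefficients. Deb and Mukherjee [DM] proved that the critical Curie–Weiss limit holds for the Ising model on regular graphs with a spectral gap when $d\gg\sqrt n\log n$. Prodromidis and Sly [PS] obtained a quartic limit for the critical Ising model on random $d$-regular graphs for every $d\ge3$, by small subgraph conditioning. Thus [DM] needs polynomially large degree, [PS] uses the randomness of the graph, and neither treats a tricritical point.

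Further refinements of [CEO] on the complete graph appear in [EMO, EL], and the Ising model on Erdős–Rényi graphs of diverging degree is treated in [KLS]. For the Blume–Capel model, a tricritical point on the Euclidean lattice is constructed in [GKP], and stochastic PDE limits of the two-dimensional Kac dynamics are derived in [SW]. We know of no earlier proof of the sextic limit law on graphs of bounded degree.

As in [CEO], the law of $S_n$ is encoded in one function of one variable, here denoted by $G_J$. On the complete graph this function is explicit. On a general graph it involves the free energy of an interacting system, and the main task is to bound eight of its derivatives uniformly in $n$. We do this by smoothing the spins, differentiating a Gibbs sampler with respect to the parameters, and proving that the linearized sampler contracts in $\ell^p$ on average.

Several ingredients are borrowed. The Gaussian transformation is classical [EN], and Gaussian smoothing under a spectral condition is used in [BB]. Coupled and linearized dynamics are standard tools for the surface tension of gradient interface models [FS, AW, AD]. Conditional centering of spins is used in [Ch, DM]. The scale factors are the metric factors of finite-size scaling theory [PF].

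Section 2 defines the model and describes the results. Section 3 introduces $G_J$, and Section 4 proves its smoothness. Section 5 constructs the tricritical point. Section 6 proves the scaling limits and the MDPs, and Section 7 treats the threshold $n^{1/3}$.

## 2. Overview of the Results

For real $d\ge1$ and $\delta\in(0,1]$, let $\mathcal J(d,\delta)$ be the set of symmetric matrices $J$, of any order $n$, such that
$$0\le J_{ij}\le \frac1d,\qquad J_{ii}\le\frac1n,\qquad \sum_jJ_{ij}=1,$$
and
$$v\cdot Jv\le(1-\delta)\,v\cdot v\quad\text{whenever }\sum_iv_i=0 .$$
Necessarily $n\ge d$, and the class shrinks as $d$ grows.

The main example is the adjacency matrix of a $d$-regular graph divided by $d$, provided its second largest eigenvalue is at most $1-\delta$. Bipartite graphs are allowed. For fixed $d\ge16$, Ramanujan graphs qualify with $\delta=1/2$, and so do random $d$-regular graphs with probability tending to 1 [Fr].

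Write $\kappa=2\beta K$, and let $\rho_\beta$ be the law on $\{-1,0,1\}$ with weights proportional to $e^{-\beta a^2}$. The model and its total spin are
$$P_{J,\beta,K}(\omega)\propto\exp\Big(\frac\kappa2\,\omega\cdot J\omega\Big)\prod_{i=1}^n\rho_\beta(\omega_i),\qquad S_n=\sum_{i=1}^n\omega_i .$$
The model of [CEO] is the case $J=\Pi$, the matrix with all entries $1/n$.

Set $c_2=\beta_c$, $c_4=3/16$, and $c_6=9/40$. Given $\alpha,\theta,\gamma>0$ and $b,k\in\mathbb R$, define
$$e_2=2\gamma+\theta-1,\qquad e_4=4\gamma+\alpha-1,\qquad e_6=6\gamma-1,\qquad w=\min\{e_2,e_4,e_6\},$$
$$G(x)=1_{\{e_2=w\}}\,c_2k\,x^2+1_{\{e_4=w\}}\,c_4b\,x^4+1_{\{e_6=w\}}\,c_6\,x^6. \tag{2.1}$$
Up to the sizes of the coefficients, there are 13 such polynomials that tend to $\infty$ with $|x|$. We number them as in [CEO].

| case | exponents equal to $w$ | $G(x)$ | signs |
|---|---|---|---|
| 1 | $e_6$ | $c_6x^6$ | |
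| 2 | $e_4$ | $c_4bx^4$ | $b>0$ |
| 3 | $e_2$ | $c_2kx^2$ | $k>0$ |
| 4–5 | $e_4,e_6$ | $c_4bx^4+c_6x^6$ | $b\neq0$ |
| 6–7 | $e_2,e_6$ | $c_2kx^2+c_6x^6$ | $k\ne0$ |
| 8–9 | $e_2,e_4$ | $c_2kx^2+c_4bx^4$ | $k\ne0,\ b>0$ |
| 10–13 | $e_2,e_4,e_6$ | $c_2kx^2+c_4bx^4+c_6x^6$ | $k\ne0,\ b\ne0$ |

To each $J\in\mathcal J(d_0,\delta)$ we will attach a curve $K_J(\cdot)$, a tricritical value $\beta_J$, and positive factors $\lambda_J,\lambda_J',\lambda_J''$. For $J=\Pi$ these are $K(\cdot)$, $\beta_c$, and $1,1,1$. Given matrices $J=J_n$ of order $n$, with $n\to\infty$ along any set of integers, put
$$\beta_n=\log\big(e^{\beta_J}-\lambda_J'\,b\,n^{-\alpha}\big),\qquad K_n=K_J(\beta_n)-\lambda_J''\,k\,n^{-\theta}. \tag{2.2}$$
The main theorem concerns $S_n/(\lambda_Jn^{1-\gamma})$. If $w=0$, its limiting density is proportional to $e^{-G}$. If $w<0$, it satisfies the MDP with speed $n^{-w}$ and rate function $G-\min G$. As usual, an MDP is a large deviation principle whose speed is $o(n)$.

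In case 3 with $b<0$ we also require
$$\theta<2\alpha,\qquad\text{or}\qquad\theta=2\alpha\ \text{ and }\ k>\frac{5b^2}{128\,\beta_c}. \tag{2.3}$$
This condition keeps the sequence on the single-phase side of the first-order transition.

We do not compute $d_0(\delta)$. The results do not cover small degrees, or lattice tori, whose spectral gap tends to 0.

## 3. The Function $G_J$

We use the normalized quantities
$$\langle u,v\rangle=\frac1n\,u\cdot v,\qquad \|v\|_p=\Big(\frac1n\sum_i|v_i|^p\Big)^{1/p},\qquad [V]_p=\big(E\|V\|_p^p\big)^{1/p},$$
the last for random vectors. Powers of vectors are taken coordinatewise, and $\operatorname{av}_i$ means $n^{-1}\sum_i$. A symmetric matrix whose absolute row sums are at most $L$ has operator norm at most $L$ for every $\|\cdot\|_p$.

A *box* is a closed rectangle centered at $(\beta_c,K_c)$ on which $2\le\kappa\le4$. At the center $\kappa=3$. Constants $C,c>0$ may depend on $\delta$ and other fixed parameters, but never on $n$, $d$, or $J$.

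Let $B=J-\Pi$. Then
$$\begin{gathered}B\mathbf 1=0,\qquad -I\le B\le(1-\delta)I,\qquad |B_{ij}|\le\frac1d,\qquad|B_{ii}|\le\frac1n,\\ \sum_j|B_{ij}|\le2,\qquad\sum_jB_{ij}^2\le\frac1d.\end{gathered}\tag{3.1}$$
For $\xi=(\beta,K,h)$ define the probability measure
$$\nu_\xi(\omega)\propto\exp\Big(\frac\kappa2\,\omega\cdot B\omega+hS_n\Big)\prod_i\rho_\beta(\omega_i)$$
and the functions
$$F_J(\beta,K,h)=\frac1n\log E_{\nu_{(\beta,K,0)}}e^{hS_n},\qquad G_J(x)=\frac\kappa2x^2-F_J(\beta,K,\kappa x).$$
The function $G_J$ is even and vanishes at 0. We write $a_2,a_4,a_6$ for its Taylor coefficients at 0, which are functions of $(\beta,K)$.

**Lemma 3.1.** *Let $\omega$ have law $P_{J,\beta,K}$, and let $W$ be an independent $N(0,1/\kappa)$ variable. Then $S_n/n+W/\sqrt n$ has density proportional to $e^{-nG_J(x)}$.*

**Proof.** The density is proportional to the sum over $\omega$ of $\prod_i\rho_\beta(\omega_i)$ times the exponential of
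$$\frac\kappa2\,\omega\cdot J\omega-\frac{n\kappa}2\Big(x-\frac{S_n}n\Big)^2=\frac\kappa2\,\omega\cdot B\omega+\kappa xS_n-\frac{n\kappa}2x^2 .\qquad∎$$

For $J=\Pi$ we have $F_\Pi=c_\beta(h)$, where
$$c_\beta(h)=\log\frac{1+2e^{-\beta}\cosh h}{1+2e^{-\beta}}.$$
Differentiation gives the Taylor coefficients of $G_\Pi$, as in [CEO, Thm. 4.3]:
$$a_2^0=\frac{\beta K\,[K(\beta)-K]}{K(\beta)},\qquad a_4^0=\frac{\kappa^4(4-e^\beta)}{12(e^\beta+2)^2},\qquad a_6^0(\beta_c,K_c)=c_6. \tag{3.2}$$
Every partial derivative of $c_\beta'(h)$ in $(\beta,h)$ is bounded, because up to sign it is a joint cumulant of bounded variables. Moreover
$$3c_{\beta_c}''(h)=1-\Big(\frac{\cosh h-1}{\cosh h+2}\Big)^2. \tag{3.3}$$
Hence $\kappa\sup_hc_\beta''(h)\to1$ as $(\beta,K)\to(\beta_c,K_c)$.

On a sparse graph $\kappa c_\beta''(0)\sum_j|B_{ij}|$ is close to 2, so estimates that use only the absolute values of the entries of $B$ give no contraction. The next lemma extracts a contraction from the spectral gap.

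**Lemma 3.2.** *For every even $p\ge4$ there exist $M,\eta>0$, depending only on $p$ and $\delta$, with the following property. Let*
$$\Phi(v)=\|v\|_p^p+M\|v\|_2^p .$$
*Suppose that $\|L-BD\|_{p\to p}\le\eta$ for some diagonal matrix $D$ with entries in $[0,1]$. Then for all $v\in\mathbb R^n$,*
$$\Phi'(v)[Lv-v]\le-\frac\delta2\,\Phi(v)\qquad\text{and}\qquad\|v\|_p\le C\|v-Lv\|_p .$$

**Proof.** The derivative of $\Phi$ is
$$\Phi'(v)[z]=p\langle v^{p-1},z\rangle+Mp\|v\|_2^{p-2}\langle v,z\rangle,\quad\text{so}\quad|\Phi'(v)[z]|\le C\|v\|_p^{p-1}\|z\|_p. \tag{3.4}$$
Since $2D-I$ has entries in $[-1,1]$,
$$\langle v,BDv\rangle\le\tfrac12\langle v,Bv\rangle+\tfrac12\|Bv\|_2\|v\|_2\le(1-\delta/2)\|v\|_2^2 .$$

For the $\ell^p$ term we argue as in the Stroock–Varopoulos inequality. Put $u=|v|^{p/2}$. The weighted arithmetic–geometric mean inequality gives
$$|v_i|^{p-1}|v_j|\le(1-2/p)|v_i|^p+(2/p)u_iu_j .$$
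The spectral gap gives $\langle u,Ju\rangle\le(1-\delta)\|v\|_p^p+\delta\langle u,\mathbf1\rangle^2$. By Cauchy–Schwarz, $\langle u,\mathbf 1\rangle^2\le\|v\|_2^2\|v\|_p^{p-2}\le\|v\|_2\|v\|_p^{p-1}$. Therefore
$$\begin{aligned}\langle v^{p-1},BDv\rangle&\le\langle|v|^{p-1},J|v|\rangle+\|v\|_p^{p-1}\|v\|_2\\&\le(1-2\delta/p)\|v\|_p^p+2\|v\|_p^{p-1}\|v\|_2\\&\le(1-\delta/p)\|v\|_p^p+C_0\|v\|_2^p ,\end{aligned}$$
where the last step is Young's inequality.

With $M=4C_0/\delta$, the two estimates give $\Phi'(v)[BDv-v]\le-\delta\Phi(v)$. By (3.4), the first assertion follows for small $\eta$. The second follows from the first and (3.4). ∎

We now control the local fields $X=\kappa B\omega$. Under $\nu_\xi$, the conditional law of $\omega_j$ given the other spins is $\rho_{\beta-\kappa B_{jj}/2}$ tilted by the field $h+X_j-\kappa B_{jj}\omega_j$. Its mean $\hat\omega_j$ and variance $\hat v_j$ therefore satisfy
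$$\hat\omega_j=c_\beta'(h+X_j)+O(1/n),\qquad \hat v_j=c_\beta''(h+X_j)+O(1/n). \tag{3.5}$$

**Lemma 3.3.** *There is a box $U$ such that for all $d\ge1$, $J\in\mathcal J(d,\delta)$, and $\xi\in U\times[-12,12]$:*

(a) *$[X]_8\le Cd^{-1/2}$ under $\nu_\xi$;*

(b) *$|F_J(\xi)-c_\beta(h)|\le C/d$.*

**Proof.** (a) Let $Z=\kappa B(\omega-\hat\omega)$ and fix $i$. Let $Z_i^{(j)}$ be $Z_i$ evaluated after setting $\omega_j=0$. Then
$$|Z_i-Z_i^{(j)}|\le z_j:=C\Big(|B_{ij}|+\sum_l|B_{il}||B_{lj}|\Big),\qquad\sum_jz_j^2\le C/d .$$
The variable $\omega_j-\hat\omega_j$ is orthogonal to every function of the other spins. For even $p$, Cauchy–Schwarz and (3.1) thus give
$$EZ_i^p=\kappa\sum_jB_{ij}E\Big[(\omega_j-\hat\omega_j)\big(Z_i^{p-1}-(Z_i^{(j)})^{p-1}\big)\Big]\le\frac Cd\big(EZ_i^{p-2}+d^{-(p-2)/2}\big).$$
By induction, $[Z]_8\le Cd^{-1/2}$.

Since $B\mathbf1=0$, (3.5) yields
$$X=Z+BDX+O(1/n),\qquad D_{jj}=\kappa\int_0^1c_\beta''(h+tX_j)\,dt,$$
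with $D$ diagonal. For a small box, (3.3) gives $0\le D_{jj}\le1+\eta/2$. Lemma 3.2 then applies to $L=BD$ and gives $\|X\|_8\le C(\|Z\|_8+1/n)$.

(b) We have $\partial_hF_J=\operatorname{av}_jE\hat\omega_j$ and $\sum_jX_j=0$. Taylor's formula and part (a) give $\partial_hF_J=c_\beta'(h)+O(1/d)$. Now integrate from $h=0$. ∎

When $d$ is bounded, part (b) leaves an error of order $n$ in the exponent $nG_J$. The next section shows that this error is a smooth function of the parameters.

## 4. Smoothness of $G_J$, Uniformly in $n$

The following theorem is the main technical result of the paper.

**Theorem 4.1.** *For every $\delta\in(0,1]$ and $m\in\mathbb N$ there exist a box $U$ and constants $d_0,C$ such that, for all $J\in\mathcal J(d_0,\delta)$, every partial derivative of $F_J$ of order at most $m$ is bounded by $C$ on $U\times[-12,12]$.*

We first pass to continuous spins. Let $d\ge2$, let $\sigma\in(0,1/4]$ be a constant to be chosen, and put
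$$\ell=\sqrt\kappa,\qquad A=B(I+\sigma^2B)^{-1}.$$
Let $A^\circ$ be $A$ with its diagonal replaced by zeros. The matrix $A$ is symmetric and does not depend on $\xi$. From (3.1) and the Neumann series,
$$A\mathbf1=0,\qquad|A_{ij}|\le\frac2d,\qquad\sum_j|A_{ij}|\le3,\qquad\|A^\circ-B\|_{p\to p}\le6\sigma^2+\frac2d. \tag{4.1}$$

Let $\mu_\xi$ be the probability measure on $\mathbb R^n$ with density proportional to
$$\exp\Big(\frac12\,y\cdot Ay+\frac h\ell\sum_iy_i\Big)\sum_\omega\prod_i\rho_\beta(\omega_i)\,e^{-(y_i-\ell\omega_i)^2/2\sigma^2}.$$
We have $I-\sigma^2A=(I+\sigma^2B)^{-1}>0$ and $A(I-\sigma^2A)^{-1}=B$. Integrating the term indexed by $\omega$ over $y$ therefore gives a constant times
$$\exp\Big(\frac\kappa2\,\omega\cdot B\omega+hS_n+\frac{n\sigma^2h^2}{2\kappa}\Big)\prod_i\rho_\beta(\omega_i).$$
Differentiating the logarithm of the total mass in $h$, we find
$$\Psi(\xi):=E_{\mu_\xi}\langle y,\mathbf1\rangle=\ell\,\partial_hF_J(\xi)+\sigma^2h/\ell. \tag{4.2}$$

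Next we compute the conditional law of $y_i$ given the other coordinates. Suppressing the index $i$, put
$$x=\frac h\ell+(A^\circ y)_i,\qquad r=\frac1{1-\sigma^2A_{ii}},\qquad s^2=r\sigma^2,\qquad\beta'=\beta-\frac{r\kappa A_{ii}}2 .$$
The conditional laws form an exponential family with natural parameter $x$. Completing the square identifies them as
$$\sum_{a=-1}^1\pi_a\,N(s^2x+r\ell a,\,s^2),\qquad\pi_a=\frac{e^{\psi_a}}{\sum_{a'}e^{\psi_{a'}}},\qquad\psi_a=-\beta'a^2+r\ell xa. \tag{4.3}$$
Let $\zeta\mapsto T_i(\zeta,x,\beta,K)$ be the increasing map that carries a standard normal variable $\zeta$ to this law.

**Lemma 4.2.** *The map $T_i$ is smooth and has the following properties for all $\zeta,x\in\mathbb R$. The constants may depend on $\sigma$ and on the order of differentiation.*

(a) *$|T_i|\le|x|/15+C(1+|\zeta|)$.*

(b) *$|\partial_xT_i|\le C$, and $E_\zeta\,\partial_xT_i=s^2+r^2\kappa\,c_{\beta'}''(r\ell x)$.*

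(c) *Every partial derivative of $T_i$ in $(x,\beta,K)$ is bounded by $C(1+|\zeta|+|x|)^C$.*

**Proof.** Let $\varphi$ be the $N(0,s^2)$ density, and let $q(y)=\sum_a\pi_a\varphi(y-r\ell a)$. Then $T_i=s^2x+Q$, where $\int_{-\infty}^Qq$ equals the standard normal distribution function at $\zeta$. The implicit function theorem gives smoothness. Stochastic comparison with $N(\pm r\ell,s^2)$ gives $|Q-s\zeta|\le r\ell$. Since $s^2\le1/15$, this proves (a).

Let $\partial$ denote differentiation in $x$, $\beta$, or $K$. Differentiating the equation for $Q$ gives
$$\partial Q=r\ell\sum_{a<a'}\partial(\psi_{a'}-\psi_a)\,R_{aa'}(Q)+r\,(\partial\ell)\sum_aa\,R_a(Q), \tag{4.4}$$
where
$$R_{aa'}(y)=\frac{\pi_a\pi_{a'}}{q(y)}\int_a^{a'}\varphi(y-r\ell z)\,dz,\qquad R_a(y)=\frac{\pi_a\varphi(y-r\ell a)}{q(y)}\le1 .$$
Because $e^{yr\ell z/s^2}$ is monotone in $z$, we have
$$\varphi(y-r\ell z)\le C\big[\varphi(y-r\ell a)+\varphi(y-r\ell a')\big]\qquad(a\le z\le a').$$
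Hence $R_{aa'}\le C$, and (4.4) shows that $\partial_xQ$ is bounded. In an exponential family the derivative of the mean is the variance. The variance of (4.3) is the expression in (b), so (b) follows.

For (c), call a positive function of $(y,x,\beta,K)$ *tame* if each of its partial derivatives is bounded by the function itself times a polynomial in $|x|+|y|$. The functions $e^{\psi_a}$ and $\varphi(y-r\ell z)$ are tame, uniformly in $|z|\le1$ and $|A_{ii}|\le1$. Tameness is preserved by sums, products, quotients, and integration over $z$.

Thus $R_{aa'}$ and $R_a$ are tame and bounded, so all their derivatives grow at most polynomially. Repeated differentiation of (4.4), together with $|Q|\le C(1+|\zeta|)$, proves (c). ∎

The derivative $\partial_xT_i$ can be large, but its mean is at most about 1. The next lemma shows that only the mean matters when $d$ is large.

**Lemma 4.3.** *Fix an even $p\ge4$. For all sufficiently small $\sigma$ and $U$, there exist $\vartheta,C,d_0>0$ such that the following holds for $J\in\mathcal J(d_0,\delta)$ and $(\beta,K)\in U$.*

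*Let $u,x\in\mathbb R^n$, let $\zeta$ be standard normal, and let $f$ be a random vector that is a function of $\zeta$. Put $\tau_i=\partial_xT_i(\zeta,x_i,\beta,K)$. Choose a site $i$ uniformly and independently of $\zeta$, and form $u'$ from $u$ by replacing $u_i$ with*
$$\tau_i(A^\circ u)_i+f_i. \tag{4.5}$$
*Then $\mathcal L(u)=\Phi(A^\circ u)+\vartheta\|u\|_p^p$ satisfies*
$$E\mathcal L(u')\le\Big(1-\frac{\delta}{8n}\Big)\mathcal L(u)+\frac CnE\|f\|_p^p .$$

**Proof.** Let $D=\operatorname{diag}(E\tau_i)$. By Lemma 4.2(b) and (3.3), its entries are nonnegative, and they exceed 1 by an arbitrarily small amount if $\sigma$ and $U$ are small and $d$ is large. By (4.1), $L=A^\circ D$ then satisfies the hypothesis of Lemma 3.2, with comparison matrix $B\min(D,I)$. Fix such $\sigma$ and $U$.

Put $v=A^\circ u$ and $\Delta_i=\tau_iv_i+f_i-u_i$. Since $|\tau_i|\le C$ and $\|v\|_p\le3\|u\|_p$, we have $\|\Delta\|_p\le C(\|u\|_p+\|f\|_p)$.

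Updating site $i$ adds to $v$ the vector $z^i$, equal to $\Delta_i$ times the $i$th column of $A^\circ$. Taylor's formula gives
$$\Phi(v+z^i)-\Phi(v)\le\Phi'(v)[z^i]+C\Big(\langle v^{p-2},(z^i)^2\rangle+\|v\|_2^{p-2}\|z^i\|_2^2+\|z^i\|_p^p\Big).$$
We sum over $i$ and take the expectation in $\zeta$. For the linear terms we use
$$\sum_iEz^i=A^\circ(Dv+Ef-u)=Lv-v+A^\circ Ef .$$
For the remaining terms we use that the symmetric matrices $(A_{ij}^2)$ and $(|A_{ij}|^p)$ have row sums at most $6/d$. By Hölder's inequality, these terms sum to at most
$$\frac Cd\big(\|v\|_p^{p-2}\|\Delta\|_p^2+\|\Delta\|_p^p\big)\le\frac Cd\big(\|u\|_p^p+\|f\|_p^p\big).$$
Lemma 3.2, (3.4), and Young's inequality now give
$$n\big(E\Phi(A^\circ u')-\Phi(v)\big)\le-\frac\delta4\Phi(v)+\frac{C_1}d\|u\|_p^p+CE\|f\|_p^p .$$
Directly from (4.5),
$$\begin{aligned}n\big(E\|u'\|_p^p-\|u\|_p^p\big)&=E\operatorname{av}_i|\tau_iv_i+f_i|^p-\|u\|_p^p\\&\le C_2\Phi(v)-\|u\|_p^p+CE\|f\|_p^p .\end{aligned}$$
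Take $\vartheta=\delta/(8C_2)$ and $d_0\ge2C_1/\vartheta$. Adding $\vartheta$ times the second inequality to the first proves the lemma. ∎

**Proof of Theorem 4.1.** Let $p_j=4(m+1)^{m-j}$ for $1\le j\le m$. Choose $\sigma$, $U$, and $d_0$ so that Lemma 4.3 holds for each $p_j$.

*The sampler.* Define $Y(t)$ for $t=0,1,\dots$, starting from $Y(0)=0$. At each step choose a uniform site $i$ and an independent standard normal $\zeta$, and replace $Y_i$ by
$$T_i(\zeta,x_i,\beta,K),\qquad x_i=h/\ell+(A^\circ Y)_i .$$
The same sites and normal variables are used for all $\xi$, so $Y(t)$ is smooth in $\xi$. This Markov chain preserves $\mu_\xi$.

Condition on the sequence of sites, and let $N_t$ be the largest $L^p$ norm of a coordinate of $Y(t)$. Lemma 4.2(a) and (4.1) give $N_{t+1}\le\max\{N_t,\,N_t/5+C_p\}$. Hence every moment of $Y_i(t)$ and of $x_i$ is bounded uniformly in $i$, $t$, $J$, and $\xi$.

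*Derivatives.* We claim that for every multi-index $\mathbf a$ with $|\mathbf a|=j\in\{1,\dots,m\}$,
$$\sup_t\,[\partial_\xi^{\mathbf a}Y(t)]_{p_j}\le C. \tag{4.6}$$
By the chain rule, $u=\partial_\xi^{\mathbf a}Y$ starts at 0 and is updated according to (4.5). The source $f_i$ is a sum of a bounded number of products. Each product consists of:

- one partial derivative of $T_i$;
- derivatives of $h/\ell$, which are bounded;
- at most $m$ factors $(A^\circ\partial_\xi^{\mathbf a'}Y)_i$ with $1\le|\mathbf a'|<j$.

The first factor has bounded moments of all orders, by Lemma 4.2(c). Factors of the last kind are absent when $j=1$. For $j>1$ they are bounded in $[\,\cdot\,]_{(m+1)p_j}$ by the induction hypothesis. Hölder's inequality gives $\sup_t[f]_{p_j}\le C$.

Applying Lemma 4.3 conditionally on the past, we obtain
$$E\mathcal L(u(t+1))\le\Big(1-\frac\delta{8n}\Big)E\mathcal L(u(t))+\frac Cn .$$
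Thus $E\mathcal L(u(t))\le 8C/\delta$ for all $t$, which proves (4.6).

It follows that $\Psi_t(\xi)=E\langle Y(t),\mathbf1\rangle$ has derivatives of order at most $m$ bounded uniformly in $t$ and $J$. Differentiation under the expectation is justified because, for fixed $t$, the derivatives of $Y(t)$ are bounded uniformly in $\xi$ by polynomials in finitely many normal variables.

*Passage to equilibrium.* Fix $J$ and $\xi$. Let $Y^*$ have law $\mu_\xi$, independently of the updates, and run the chain from $\lambda Y^*$ for $\lambda\in[0,1]$. Its derivative in $\lambda$ obeys (4.5) with $f=0$. By Lemma 4.3 this derivative tends to 0 in $[\,\cdot\,]_4$ as $t\to\infty$, uniformly in $\lambda$. The chain with $\lambda=1$ is stationary, and the chain with $\lambda=0$ is $Y$. Hence $\Psi_t(\xi)\to\Psi(\xi)$.

The difference quotients of $\Psi_t$ of order at most $m$ are bounded by $C$, so the same is true of $\Psi$. Since $\Psi$ is smooth for each $J$, its derivatives obey the same bound. The theorem now follows from (4.2) and $F_J(\beta,K,0)=0$. ∎

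## 5. The Tricritical Point of a Graph

On the complete graph, the tricritical point is the common zero of $a_2$ and $a_4$. Theorem 4.1 allows us to use the same definition for $J$.

**Theorem 5.1.** *For every $\delta\in(0,1]$ there exist $d_0$ and a box $U=U_1\times U_2$ such that every $J\in\mathcal J(d_0,\delta)$ has the following properties.*

(a) *For $(\beta,K)\in U$ and $|x|\le3$,*
$$G_J(x)=a_2x^2+a_4x^4+R_J(x)\,x^6,\qquad c\le R_J(x)\le C,\qquad|R_J(x)-a_6|\le Cx^2 .$$
*For $|x|\ge3$ we have $G_J(x)\ge x^2/3$.*

(b) *The zero set of $a_2$ in $U$ is the graph of a smooth function $K_J$ on $U_1$. The function $\phi_J(\beta)=a_4(\beta,K_J(\beta))$ has exactly one zero $\beta_J$ in $U_1$.*

(c) *Evaluating at the tricritical point $(\beta_J,K_J(\beta_J))$, define*
$$\lambda_J=\Big(\frac{c_6}{a_6}\Big)^{1/6},\qquad\lambda_J'=-\frac{c_4\,e^{\beta_J}}{\lambda_J^4\,\phi_J'},\qquad\lambda_J''=-\frac{c_2}{\lambda_J^2\,\partial_Ka_2}.$$
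*These factors lie in $[1/2,2]$. As $d\to\infty$ they tend to 1, and the tricritical point tends to $(\beta_c,K_c)$, uniformly over $\mathcal J(d,\delta)$.*

(d) *Suppose $|b|+|k|\le c$, and let $\beta=\log(e^{\beta_J}-\lambda_J'b)$ and $K=K_J(\beta)-\lambda_J''k$. Then $(\beta,K)\in U$ and*
$$\begin{aligned}\lambda_J^2a_2&=c_2k+O\big(|k|(|b|+|k|)\big),\\ \lambda_J^4a_4&=c_4b+O(b^2+|k|),\\ \lambda_J^6a_6&=c_6+O(|b|+|k|).\end{aligned}$$

**Proof.** Apply Theorem 4.1 with $m=8$, together with Lemma 3.3(b). As functions of $(\beta,K,x)\in U\times[-3,3]$, the $G_J$ are bounded in $C^8$ and converge uniformly to $G_\Pi$ as $d\to\infty$. By the Arzelà–Ascoli theorem,
$$\sup_{J\in\mathcal J(d,\delta)}\|G_J-G_\Pi\|_{C^7(U\times[-3,3])}\to0\qquad(d\to\infty). \tag{5.1}$$

(a) Taylor's formula gives the expansion with
$$R_J(x)=\frac1{5!}\int_0^1(1-t)^5G_J^{(6)}(tx)\,dt .$$
The upper bounds follow from evenness and the $C^8$ bound. At $(\beta_c,K_c)$, identity (3.3) shows that $G_\Pi(x)>0$ for $x\ne0$. Since also $R_\Pi(0)=c_6$, the continuous function $R_\Pi$ is positive on $[-3,3]$ at that point. Shrinking $U$ and using (5.1) gives $R_J\ge c$. For $|x|\ge3$, the bound $F_J\le|h|$ gives $G_J(x)\ge\kappa x^2/6\ge x^2/3$.

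(b), (c) By (3.2),
$$\partial_Ka_2^0(\beta_c,K_c)=-c_2,\qquad\phi_\Pi(\beta)=\frac{(e^\beta+2)^2(4-e^\beta)}{192},\qquad\phi_\Pi'(\beta_c)=-c_4e^{\beta_c}.$$
Shrink $U$ so that $\partial_Ka_2^0<0$ on $U$. Then shrink $U_1$ so that $\phi_\Pi'<0$ on $U_1$ and $K(U_1)$ lies in the interior of $U_2$.

For large $d$, (5.1) shows that $a_2(\beta,\cdot)$ has derivative at most $-c$ and changes sign on $U_2$. This defines $K_J$. By the implicit function theorem, $K_J$ and $\phi_J$ are bounded in $C^2$ and converge in $C^1$ to $K(\cdot)$ and $\phi_\Pi$. Both parts follow once $d_0$ is large enough.

(d) We have $a_2(\beta,K_J(\beta))=0$ for every $\beta\in U_1$, and $\phi_J(\beta_J)=0$. The three estimates follow from Taylor's formula, the uniform $C^2$ bounds on $a_2,a_4,a_6,K_J$, and the definitions in (c). ∎

From now on, $d_0$ and $U$ are those of Theorem 5.1.

## 6. 13 Scaling Limits and 13 MDPs near $(\beta_J,K_J(\beta_J))$

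We first convert information about $a_2,a_4,a_6$ into limit theorems along arbitrary sequences. Write $a_4^-=\max\{-a_4,0\}$.

**Lemma 6.1.** *Let $J_n\in\mathcal J(d_0,\delta)$ have order $n$, and let $(\beta_n,K_n)\in U$ be such that $a_2,a_4\to0$. Let $0<r_n\to0$ and $s_n\ge1$. Assume that the coefficients of*
$$\frac n{s_n}\big(a_2r_n^2x^2+a_4r_n^4x^4+a_6r_n^6x^6\big)$$
*converge to those of a polynomial $G$ that tends to $\infty$ with $|x|$. If $G$ is quadratic, assume also that*
$$\limsup_{n\to\infty}\frac{(a_4^-)^2}{4a_2a_6}<1. \tag{6.1}$$

(a) *If $s_n=1$, then $S_n/(nr_n)$ converges weakly to the law with density proportional to $e^{-G}$.*

(b) *If $s_n\to\infty$, then $S_n/(nr_n)$ satisfies the large deviation principle with speed $s_n$ and rate function $G-\min G$.*

**Proof.** Each of $a_2$, $a_4r_n^2$, and $a_6r_n^4$ tends to 0, while $G\not\equiv0$. Hence
$$nr_n^2/s_n\to\infty. \tag{6.2}$$
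Put $V_n(x)=(n/s_n)G_{J_n}(r_nx)$. By Theorem 5.1(a), $V_n\to G$ locally uniformly. We claim that for large $n$,
$$V_n(x)\ge cx^2-C\qquad\text{for all }x\in\mathbb R. \tag{6.3}$$

For $|r_nx|\ge3$ this follows from Theorem 5.1(a) and (6.2). For $|r_nx|\le3$ it follows from $R_J\ge c\,a_6$ if $G$ has degree 6, and from $R_J\ge0$ if $G$ has degree 4.

If $G$ is quadratic, choose $\epsilon\in(0,1)$ with $(a_4^-)^2\le4(1-\epsilon)^2a_2a_6$ for large $n$. Choose $y_0>0$, independent of $n$, with $R_J(y)\ge(1-\epsilon)a_6$ for $|y|\le y_0$. For such $y$,
$$G_J(y)\ge\epsilon a_2y^2+y^2\big[(1-\epsilon)a_2-a_4^-y^2+(1-\epsilon)a_6y^4\big]\ge\epsilon a_2y^2 .$$
For $y_0\le|y|\le3$ and large $n$ we have $a_4y^4+R_J(y)y^6\ge0$, so the same bound holds. This proves (6.3).

By Lemma 3.1, the variable
$$\frac{S_n}{nr_n}+\frac W{\sqrt n\,r_n}$$
has density proportional to $e^{-s_nV_n}$. If $s_n=1$, dominated convergence gives its limit. The second summand tends to 0 in probability by (6.2), which proves (a).

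If $s_n\to\infty$, then local uniform convergence and (6.3) give, for every bounded continuous $\psi$,
$$\frac1{s_n}\log\int e^{s_n(\psi-V_n)}\,dx\to\sup(\psi-G).$$
Subtracting the case $\psi=0$ yields the Laplace principle with the good rate function $G-\min G$. This implies the large deviation principle [DE, Thm. 1.2.3]. By (6.2), for every $\epsilon>0$,
$$\frac1{s_n}\log P\big(|W|>\epsilon\sqrt n\,r_n\big)\to-\infty .$$
The Gaussian summand can therefore be removed by exponential equivalence [DZ, Thm. 4.2.13]. ∎

We can now state the main theorem.

**Theorem 6.2.** *Let $J=J_n\in\mathcal J(d_0,\delta)$ have order $n$. Given $\alpha,\theta,\gamma>0$ and $b,k\in\mathbb R$, define $w$ and $G$ as in (2.1) and $(\beta_n,K_n)$ by (2.2). Assume that $w\le0$ and that $G(x)\to\infty$ as $|x|\to\infty$. In parts (a) and (b), if $G$ is quadratic and $b<0$, assume (2.3). Under $P_{J,\beta_n,K_n}$, put*
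$$\tilde S_n=\frac{S_n}{\lambda_J\,n^{1-\gamma}} .$$

(a) *If $w=0$, then $\tilde S_n$ converges weakly to the law with density proportional to $e^{-G}$.*

(b) *If $w<0$, then $\tilde S_n$ satisfies the MDP with speed $n^{-w}$ and rate function $G-\min G$.*

(c) *If $(\alpha,\theta,\gamma)=(1/3,2/3,1/6)$, then for all large $n$,*
$$\sup_{z\in\mathbb R}\left|P(\tilde S_n\le z)-\frac{\int_{-\infty}^ze^{-G}}{\int_{\mathbb R}e^{-G}}\right|\le C(\delta,b,k)\,n^{-1/3}.$$

(d) *If $G$ is quadratic, $b<0$, and $\theta>2\alpha$, then $|\tilde S_n|\to\infty$ in probability.*

**Note.** Taking $b=k=0$ in (c) gives the limit density proportional to $e^{-9x^6/40}$ at the tricritical point itself.

For $J=\Pi$, parts (a) and (b) reduce to Theorems 7.1 and 8.3 of [CEO], except that case 3 is stated there for all $b\in\mathbb R$. Part (d) shows that a restriction is necessary. For example, $\alpha=0.1$, $\theta=0.4$, $\gamma=0.3$, and $b<0<k$ fall under case 3a of [CEO, Thm. 7.1], yet $\tilde S_n$ is not tight.

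**Proof.** (a), (b) Take $r_n=\lambda_Jn^{-\gamma}$ and $s_n=n^{-w}$. Apply Theorem 5.1(d) with $bn^{-\alpha}$ and $kn^{-\theta}$ in place of $b$ and $k$. The three coefficients in Lemma 6.1 are then
$$n^{w-e_2}(c_2k+o(1)),\qquad n^{w-e_4}(c_4b+o(1))+O(n^{w-e_2-2\gamma}),\qquad n^{w-e_6}(c_6+o(1)).$$
They converge to the coefficients of (2.1).

If $G$ is quadratic, then $k>0$ and
$$\frac{a_4^-}{2\sqrt{a_2a_6}}=\frac{c_4\,b^-}{2\sqrt{c_2c_6k}}\;n^{\theta/2-\alpha}(1+o(1))+o(1).$$
Since $c_4^2/(4c_6)=5/128$, condition (6.1) holds when $b\ge0$ or (2.3) holds. Lemma 6.1 gives both parts.

(c) Theorem 5.1(a) and (d) give
$$|V_n(x)-G(x)|\le Cn^{-1/3}(1+x^8)\qquad\text{for }|r_nx|\le3 .$$
Together with (6.3), this gives $\int|e^{-V_n}-e^{-G}|\le Cn^{-1/3}$.

Let $H_n$ and $H$ be the distribution functions of $\tilde S_n$ and of its limit, and let $L$ be the Lipschitz constant of $H$. Let $\mathcal N$ be the law of $W/(\sqrt n\,r_n)$, whose standard deviation is $\sigma_n=O(n^{-1/3})$. We have shown that $\sup|H_n*\mathcal N-H|\le Cn^{-1/3}$. Also $\sup|H*\mathcal N-H|\le L\sigma_n$.

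It remains to remove the convolution, which we do by the usual smoothing argument. Put $\Delta=\sup|H_n-H|$. Since $H_n$ is monotone, for every $\epsilon>0$ there is an interval of length $4\sigma_n$ on which $H_n-H$, or its negative, is at least $\Delta-\epsilon-4L\sigma_n$. Evaluate the convolution at the midpoint and use $\mathcal N[-2\sigma_n,2\sigma_n]\ge3/4$. This gives
$$\sup|(H_n-H)*\mathcal N|\ge\Delta/2-4L\sigma_n .$$
Hence $\Delta\le Cn^{-1/3}$.

(d) Here $e_2\le0$ and $e_2<e_6$, so $\theta<4\gamma$ and $\theta<2/3$. Thus $\alpha<1/3$, and $\gamma'=\alpha/2$ is smaller than $\gamma$.

With $\gamma'$ in place of $\gamma$ we have $w=e_4=e_6=3\alpha-1<0$ and $e_2>w$. Part (b) applies with the polynomial $c_4bx^4+c_6x^6$, whose two minimum points are nonzero. So $|S_n|/(\lambda_Jn^{1-\gamma'})$ converges in probability to a positive constant. Since $\gamma>\gamma'$, part (d) follows. ∎

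## 7. 3 Scaling Limits near $(\beta_c,K_c)$: The Threshold $d\asymp n^{1/3}$

It remains to locate the tricritical point of $J$ and to decide when it can be replaced by $(\beta_c,K_c)$. The answer involves the quantities
$$g_i=\big(B^2(I-B)^{-1}\big)_{ii},\qquad\bar g_1=\operatorname{av}_ig_i,\qquad\bar g_2=\operatorname{av}_ig_i^2 .$$
By (3.1),
$$\frac12(B^2)_{ii}\le g_i\le\frac1\delta(B^2)_{ii}\le\frac1{\delta d}. \tag{7.1}$$
For a simple $d$-regular graph, $(B^2)_{ii}=1/d-1/n$.

The proof below shows that, near 0, the graph acts on $G_\Pi$ by convolution with Gaussians of variances $g_i/3$. This is the algebra of Wick ordering, which also governs the parameter shifts in [SW].

**Theorem 7.1.** *Let $J\in\mathcal J(d,\delta)$ with $d\ge d_0$, and put $\varepsilon=\max\{1/d,\,n^{-1/3}\}$.*

(a) *Fix $L>0$, and write $b=4-e^\beta$ and $k=K(\beta)-K$. If $|b|,|k|\le L\varepsilon$ and $\varepsilon$ is sufficiently small, then*
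$$\begin{aligned}a_2&=c_2k+\tfrac38\,b\,\bar g_1+\tfrac98\,\bar g_2+O(\varepsilon|k|+\varepsilon^{5/2}),\\ a_4&=c_4b+\tfrac98\,\bar g_1+O(\varepsilon^{3/2}),\\ a_6&=c_6+O(\varepsilon^{1/2}).\end{aligned}$$

(b) *As $\varepsilon\to0$,*
$$e^{\beta_J}=4+6\bar g_1+O(\varepsilon^{3/2}),\qquad K_J(\beta_J)=K(\beta_J)-\frac9{8\beta_c}\big(2\bar g_1^{\,2}-\bar g_2\big)+O(\varepsilon^{5/2}).$$

**Proof.** (a) Note that $1/d\le\varepsilon$, $1/n\le\varepsilon^3$, and $|\beta-\beta_c|+|\kappa-3|\le C\varepsilon$. We work under $\nu_\xi$ with $|h|\le12\sqrt\varepsilon$. By Lemma 3.3, $[X]_8\le C\sqrt\varepsilon$.

*Step 1: the local fields have nearly Gaussian moments.* We show that, for $\zeta$ standard normal,
$$\operatorname{av}_i\big|EX_i^p-E(\sqrt{3g_i}\,\zeta)^p\big|\le C\varepsilon^{(p+1)/2},\qquad1\le p\le5. \tag{7.2}$$

Let $\Gamma=B(I-B)^{-1}$. Then
$$\Gamma\mathbf1=0,\qquad\|\Gamma\|_{2\to2}\le1/\delta,\qquad\sum_j\Gamma_{ij}^2\le C\varepsilon,\qquad\sum_j\Gamma_{ij}B_{ij}=g_i .$$
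From $X=\Gamma(\kappa\omega-X)$ we get
$$X=\kappa\Gamma(\omega-\hat\omega)+\Gamma\chi,\qquad\chi_j=\kappa\hat\omega_j-h-X_j .$$
Since $\kappa c_\beta'(t)=t+O(\varepsilon|t|+|t|^3)$, (3.5) gives $[\Gamma\chi]_2\le C\varepsilon^{3/2}$. This proves (7.2) for $p=1$.

For $p\ge2$, multiply the $i$th coordinate of the last identity by $X_i^{p-1}$ and take expectations. The term containing $\Gamma\chi$ contributes at most $C\varepsilon^{(p+2)/2}$ in absolute value, on average over $i$. In the other term, expand $X_i^{p-1}$ in $\omega_j$ and condition on the remaining spins:
$$E\big[(\omega_j-\hat\omega_j)X_i^{p-1}\big]=(p-1)\kappa B_{ij}\,E\big[\hat v_jX_i^{p-2}\big]+O\big(B_{ij}^2\,E(|X_i|+\varepsilon)^{p-3}\big).$$
The error is absent when $p=2$.

By (3.5), $\hat v_j=1/3+O(\varepsilon+X_j^2)$. The symmetric matrix $(|\Gamma_{ij}B_{ij}|)$ has row sums at most $C\varepsilon$, so replacing $\hat v_j$ by $1/3$ costs $O(\varepsilon^{(p+2)/2})$ on average. Since $\sum_j|\Gamma_{ij}|B_{ij}^2\le C\varepsilon^2$, the displayed errors cost $O(\varepsilon^{(p+1)/2})$. Finally $\kappa^2/3=3+O(\varepsilon)$. Altogether,
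$$\operatorname{av}_i\big|EX_i^p-3(p-1)g_i\,EX_i^{p-2}\big|\le C\varepsilon^{(p+1)/2}.$$
Because $g_i\le C\varepsilon$, induction on $p$ gives (7.2).

*Step 2: the coefficients.* Let $\tilde c$ be the Taylor polynomial of degree 5 of the odd function $c_\beta'$. By (3.5) and the bound on $[X]_8$,
$$\partial_hF_J=\operatorname{av}_iE\,\tilde c(h+X_i)+O(\varepsilon^3).$$
Now replace $X_i$ by $\sqrt{3g_i}\,\zeta$. The linear term is unchanged, because $\sum_iX_i=0$. By (7.2), the averaged third and fifth moments of $h+X_i$ change by $O(\varepsilon^2)$ and $O(\varepsilon^3)$. By (3.2), the cubic coefficient of $\tilde c$ is $O(\varepsilon)$. The replacement therefore costs $O(\varepsilon^3)$.

Put $G^0(x)=a_2^0x^2+a_4^0x^4+a_6^0x^6$ and $t_i=3g_i/\kappa^2$. For $|x|\le3\sqrt\varepsilon$ we obtain
$$\begin{aligned}G_J'(x)&=\operatorname{av}_iE\,(G^0)'(x+\sqrt{t_i}\,\zeta)+O(\varepsilon^3)\\&=\operatorname{av}_i\Big[2(a_2^0+6a_4^0t_i+45a_6^0t_i^2)\,x+4(a_4^0+15a_6^0t_i)\,x^3+6a_6^0\,x^5\Big]+O(\varepsilon^3).\end{aligned}$$
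On the other hand, Theorem 4.1 gives $G_J'(x)=2a_2x+4a_4x^3+6a_6x^5+O(|x|^7)$.

Compare the two expressions at $x=\sqrt\varepsilon,\,2\sqrt\varepsilon,\,3\sqrt\varepsilon$ and solve the resulting Vandermonde system. The coefficients of $x$, $x^3$, and $x^5$ agree up to $O(\varepsilon^{5/2})$, $O(\varepsilon^{3/2})$, and $O(\varepsilon^{1/2})$, respectively. Up to factors $1+O(\varepsilon)$, the quantities $a_2^0,a_4^0,a_6^0,t_i$ equal $c_2k,\,c_4b,\,c_6,\,g_i/3$. Substituting these values proves (a).

(b) Take $L=12/\delta$. For $|b|\le L\varepsilon$, part (a) shows that $a_2$ changes sign between $k=-\varepsilon$ and $k=\varepsilon$. So the curve $K_J$ lies in the region covered by (a) for these $b$. By (7.1), $a_4$ changes sign along the curve between $b=-L\varepsilon$ and $b=L\varepsilon$. The tricritical point thus lies in this region, and solving $a_2=a_4=0$ in (a) gives the two formulas. ∎

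The tricritical window has length $n^{-1/3}$ along the curve $K(\cdot)$ and width $n^{-2/3}$ across it. For $d\le n^{1/3}$, the displacement is of order $1/d$ along the curve and $O(1/d^2)$ across it. Both comparisons lead to the same threshold.

**Theorem 7.2.** *Let $J_n$ be the normalized adjacency matrices of simple $d_n$-regular graphs on $n$ vertices with spectral gap at least $\delta$, where $d_n\to\infty$. Fix $b,k\in\mathbb R$, and use the unshifted sequence*
$$\beta_n=\log(4-bn^{-1/3}),\qquad K_n=K(\beta_n)-kn^{-2/3}.$$
*Put $G(x)=c_2kx^2+c_4bx^4+c_6x^6$.*

(a) *If $d_n/n^{1/3}\to\infty$, then $S_n/n^{5/6}$ has limiting density proportional to $e^{-G}$.*

(b) *Suppose $d_n\asymp n^{1/3}$, and pass to a subsequence along which $n^{1/3}\bar g_1\to\tau_1$ and $n^{2/3}\bar g_2\to\tau_2$. Then $\tau_1,\tau_2>0$, and $S_n/n^{5/6}$ has limiting density proportional to*
$$\exp\Big[-G(x)-\Big(\frac38b\tau_1+\frac98\tau_2\Big)x^2-\frac98\tau_1x^4\Big].$$

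(c) *If $d_n/n^{1/3}\to0$, then $\sqrt{\bar g_2/n}\;S_n\Rightarrow N(0,4/9)$. In particular, $S_n$ has order $d_n\sqrt n=o(n^{5/6})$.*

*Consequently the complete-graph limit in (a) holds if and only if $d_n/n^{1/3}\to\infty$.*

**Proof.** In (a) and (b) we have $\varepsilon\asymp n^{-1/3}$. By (7.1), the limits $\tau_1,\tau_2$ vanish in (a) and are positive in (b). Theorem 7.1(a) gives
$$n^{2/3}a_2\to c_2k+\tfrac38b\tau_1+\tfrac98\tau_2,\qquad n^{1/3}a_4\to c_4b+\tfrac98\tau_1,\qquad a_6\to c_6 .$$
Lemma 6.1(a) with $r_n=n^{-1/6}$ proves both parts.

In (c) we have $\varepsilon=1/d_n$ for large $n$, and (7.1) gives $\bar g_1\asymp\varepsilon$ and $\bar g_2\asymp\varepsilon^2$. Theorem 7.1(a) gives $a_2\sim\frac98\bar g_2$ and $a_4\sim\frac98\bar g_1>0$, so (6.1) holds. With $r_n=(n\bar g_2)^{-1/2}$,
$$na_2r_n^2\to\tfrac98,\qquad na_4r_n^4=O(d_n^3/n)\to0,\qquad na_6r_n^6=O(d_n^6/n^2)\to0 .$$
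Lemma 6.1(a) gives the limiting density proportional to $e^{-9x^2/8}$, which has variance $4/9$.

Finally, if $d_n/n^{1/3}$ does not tend to infinity, then some subsequence falls under (b) or (c). Along it, the limit of $S_n/n^{5/6}$ differs from the one in (a). ∎
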